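\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Lbar}{\overline{\mathcal L}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\dv}{\operatorname{div}}

\title{A short proof of the arithmetic Bertini irreducibility theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

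\begin{document}

\begin{abstract}
Let $\Lbar$ be an ample hermitian line bundle on a projective arithmetic variety $\cX$ of dimension at least $2$. Charles proved that most effective sections of $\Lbar^{\otimes n}$ have an irreducible divisor when $n$ is large, and he extended this to schemes mapping to $\cX$. We give a short proof of the general statement.

A count of polynomials shows that every component of the divisor carries a fixed positive fraction of the total degree. Restriction to finitely many fixed curves shows that one component carries nearly all of it. We use neither arithmetic intersection theory nor the Bertini theorems over finite fields.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Irreducibility over a field}
Over an algebraically closed field, a general hyperplane cuts an integral projective variety of dimension at least $2$ in an integral variety \cite[Th\'eor\`eme 6.3]{Jou83}. A finite field may have too few hyperplanes for any of them to be general. Poonen \cite{Poo04} recovered a Bertini smoothness theorem in that setting by counting hypersurfaces of growing degree. Charles and Poonen \cite{CP16} then showed that the proportion of hypersurfaces with irreducible intersection tends to $1$. Their proof counts reducible divisors on a resolution of a surface, and continues by induction on the dimension.

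\subsection{The arithmetic statement}
Let $\cX$ be a projective arithmetic variety and $\Lbar$ an ample hermitian line bundle on it; the definitions are recalled in \ref{ss:notation}. Write $\Lambda_n=H^0(\cX,\cL^{\otimes n})$, and let $\|\cdot\|$ be the sup norm on $\Lambda_n\otimes\R$. Given a morphism $f:\cY\to\cX$, the \emph{horizontal part} of a divisor on $\cY$ is obtained by discarding the components that $f$ sends to a closed point. The main theorem of \cite{Cha21} reads as follows.

\begin{theorem}[Charles]\label{thm:charles}
Let $\cY$ be an integral scheme of finite type over $\Z$, and let $f:\cY\to\cX$ be a morphism. Suppose that the image of $f$ has dimension at least $2$ and that $f$ is generically smooth over it. Fix $\varepsilon>0$. Among the $\sigma\in\Lambda_n$ with
$$\|\sigma\|\leq e^{n\varepsilon}\qquad\text{and}\qquad\sup_{x\in f(\cY(\C))}\|\sigma(x)\|<1,$$
the proportion for which the horizontal part of $\dv(f^*\sigma)$ is irreducible tends to $1$ as $n\to\infty$.
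\end{theorem}

Here an irreducible divisor has exactly one component, with multiplicity one. The scheme $\cY$ may have positive characteristic, and then the second condition on $\sigma$ is empty.

The shape of the region from which $\sigma$ is drawn plays little role in our argument, so we prove a slightly more general statement.

\begin{theorem}\label{thm:main}
Let $f:\cY\to\cX$ be as in Theorem \ref{thm:charles}, and let $A\geq1$. For each $n>0$, let $B_n\subset\Lambda_n\otimes\R$ be a convex set with
$$\{\|\sigma\|<1\}\subset B_n\subset\{\|\sigma\|\leq A^n\}.$$
Then the proportion of $\sigma\in B_n\cap\Lambda_n$ for which the horizontal part of $\dv(f^*\sigma)$ is irreducible tends to $1$ as $n\to\infty$.
\end{theorem}

The two inequalities of Theorem \ref{thm:charles} define such a set $B_n$, with $A=e^\varepsilon$. Taking the closed unit ball instead gives the other two irreducibility theorems of \cite[\S1.2]{Cha21}, in particular the following one.

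\begin{corollary}
If $\dim\cX\geq2$, then among the $\sigma\in\Lambda_n$ with $\|\sigma\|\leq1$, the proportion with irreducible divisor tends to $1$.
\end{corollary}

We know of no proof of Theorem \ref{thm:charles} other than the original one. The work of Wilms \cite{Wil22} takes Charles's result as an input, and that of Wang \cite{Wan22} concerns regularity. The original proof compares the number of reducible sections on an arithmetic surface with the number of all sections. For this it uses an arithmetic Hilbert--Samuel formula with error term, estimates for Green functions, $\theta$-invariants, the arithmetic Hodge index theorem and resolution of singularities. The general case then requires \cite{CP16} and an extension theorem for holomorphic sections with bounds.

None of these appears below. Besides basic algebraic geometry, we use four classical results, each stated where it is needed: Bertini's theorem over an algebraically closed field, Mahler's bound for the coefficients of a polynomial, the prime number theorem for a curve over a finite field, and Chebotarev's theorem. The last one serves only to pass from the image of $f$ to $\cY$.

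\subsection{Strategy of the proof}
Suppose for simplicity that $\cY=\cX$. The divisor of $\sigma\in\Lambda_n$ has degree $n\Delta$ on the generic fiber, for a constant $\Delta$. We prove that the following hold with probability tending to $1$.
\begin{enumerate}
\item For some $\gamma>0$, every component has degree greater than $\gamma n$.
\item For any given $\eta>0$, some component has degree at least $(1-\eta)n\Delta$.
\end{enumerate}
When $\eta\Delta\leq\gamma$, there is no room for a second component.

For (1), a finite projection attaches to each possible component an irreducible polynomial $P$, with coefficients of size $e^{O(n)}$. We bound the probability that this component occurs by adding to $\sigma$ small sections that are distinct modulo $P$, and we sum over $P$. The key point is that large coefficients help. There are many polynomials with large coefficients, but they divide no nonzero polynomial with small ones, so each is very unlikely to occur.

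For (2), we restrict $\sigma$ to a curve over a finite field. With probability bounded below in terms of $\eta$ alone, a single closed point accounts for a fraction $1-\eta$ of the zeros. The component through that point then has large degree. Using a large but fixed number of curves brings the probability close to $1$.

Both steps have precursors in \cite[\S\S5.1--5.2]{Cha21}. There, on an arithmetic surface, components of height at most $n^\alpha$ with $\alpha<1/2$ are excluded by a union bound, and a large component is found by reducing modulo a growing set of primes. The analytic machinery is then needed for components of small degree and large height. Our contribution is the bound (1), which is linear in $n$ and puts no restriction on the height. It disposes of those components, and it allows fixed curves in (2). As a result, one argument covers all dimensions and characteristics.

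Several other ideas are borrowed, although we prove everything we use from them. Section \ref{sec:ample} condenses arguments of \cite[\S\S2.1, 2.3]{Cha21}. Bounding a probability by perturbing the section goes back to \cite{Poo04}. Counting candidate factors of small degree, and reducing modulo a few fixed primes, are familiar methods for random polynomials in one variable; see \cite{Kon99} and \cite{BK20}. The treatment of covers in Section \ref{sec:main} is that of \cite[Lemmas 3.3 and 5.1]{CP16} and \cite[\S6.2]{Cha21}.

\subsection{Notation and conventions}\label{ss:notation}
A projective arithmetic variety is an integral scheme, flat and projective over $\Z$. A hermitian line bundle $\Lbar$ is a line bundle $\cL$ with a continuous metric on $\cX(\C)$ that is invariant under conjugation. Ampleness of $\Lbar$ means that $\cL$ is ample, that $\Lambda_n$ has a basis of sections of norm less than $1$ for all large $n$, and that the metric satisfies a curvature condition. We never use the curvature condition.

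We fix the data of Theorem \ref{thm:main} throughout, and put $\Omega_n=B_n\cap\Lambda_n$. Probabilities refer to a uniformly chosen $\sigma\in\Omega_n$. A property holds for \emph{almost all} $\sigma$ if its probability tends to $1$ as $n\to\infty$. We keep the names $\cL$ and $\sigma$ for pullbacks to schemes over $\cX$.

\subsection{Outline}
Section \ref{sec:ample} extracts from ampleness a bound for the probability of a coset. Section \ref{sec:prelim} contains two counting lemmas, one for polynomials and one for curves. In Section \ref{sec:irr} we prove (1) and (2) on the normalized image of $f$. Section \ref{sec:main} deduces Theorem \ref{thm:main}.

\section{Some consequences of arithmetic ampleness}\label{sec:ample}

\begin{lemma}\label{lem:small}
There is a $\delta>0$ such that, for large $n$, the group $\Lambda_n$ is generated by sections of norm at most $e^{-2\delta n}$.
\end{lemma}

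\begin{proof}
Choose $b$ such that $\cL^{\otimes b}$ is very ample and $\Lambda_b$ has a basis $u_0,\dots,u_m$ of sections of norm at most $\rho<1$. By Serre's finiteness theorem, $\bigoplus_{n\geq0}\Lambda_n$ is a finitely generated graded module over $\Z[u_0,\dots,u_m]$. So $\Lambda_n$ is generated by products of a monomial of degree $n/b-O(1)$ in the $u_i$ with one of finitely many fixed sections. These products have norm $O(\rho^{n/b})$.
\end{proof}

We fix such a $\delta$.

\begin{proposition}\label{prop:coset}
For large $n$, the following holds for every subgroup $\Lambda'\subset\Lambda_n$. If $\Lambda_n$ contains $k$ sections of norm at most $e^{-\delta n}$ that are distinct modulo $\Lambda'$, then every coset of $\Lambda'$ has probability at most $2/k$.
\end{proposition}

\begin{proof}
Put $\theta=e^{-\delta n}$, and let $r$ be the rank of $\Lambda_n$. Since $r$ grows polynomially, $r\theta\to0$. By Lemma \ref{lem:small}, there are $r$ independent sections of norm at most $\theta^2$. The parallelepiped they span contains a measurable fundamental domain $\Phi$ for $\Lambda_n$, whose elements have norm at most $r\theta^2<\theta$.

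Let $\Omega_n^+$ be the set of sums $\sigma+\tau$ with $\sigma\in\Omega_n$, $\tau\in\Lambda_n$ and $\|\tau\|\leq\theta$. Since $B_n$ is convex and contains the open unit ball,
$$(1-\theta)B_n\subset\Omega_n+\Phi\qquad\text{and}\qquad\Omega_n^++\Phi\subset(1+2\theta)B_n.$$
Comparing volumes gives, for large $n$,
$$\frac{|\Omega_n^+|}{|\Omega_n|}\leq\Big(\frac{1+2\theta}{1-\theta}\Big)^r\leq2.$$
Now intersect a coset of $\Lambda'$ with $\Omega_n$. The translates of this intersection by the $k$ given sections are disjoint subsets of $\Omega_n^+$, so it has at most $2|\Omega_n|/k$ elements.
\end{proof}

\begin{corollary}\label{cor:modN}
Fix $N\geq1$, and let $n$ be large. If $\phi:\Lambda_n\to I$ is a surjective homomorphism onto a group killed by $N$, then $\Pr(\phi(\sigma)\in I')\leq2|I'|/|I|$ for every subset $I'\subset I$.
\end{corollary}

\begin{proof}
Every class in $\Lambda_n/N\Lambda_n$ has a representative in $N\Phi$, and this has norm at most $Nr\theta^2\leq\theta$. So Proposition \ref{prop:coset} applies to $\ker\phi$ with $k=|I|$.
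\end{proof}

For instance, let $T\subset\cX$ be a fixed closed subscheme supported at finitely many closed points. The restriction $\Lambda_n\to H^0(T,\cL^{\otimes n})$ is onto for large $n$ by Serre vanishing, so the corollary applies to it.

\begin{corollary}\label{cor:fixed}
Given a closed subset of $\cX$ of positive dimension, almost all $\sigma$ do not vanish identically on it.
\end{corollary}

\begin{proof}
The subset has infinitely many closed points. For any $J$ of them and large $n$, the probability of vanishing at all $J$ is at most $2\cdot2^{-J}$.
\end{proof}

\section{Two preliminary estimates}\label{sec:prelim}

\subsection{Polynomials modulo a prime element}
Let $t=(t_1,\dots,t_d)$, and let $\TT^d\subset\C^d$ be the unit torus with its Haar probability measure. For a nonzero $P\in\Z[t]$, let $H(P)$ be the largest absolute value of a coefficient, and let $M(P)=\exp\int_{\TT^d}\log|P|$ be the Mahler measure. We use two standard facts \cite[\S1.6]{BG06}. First, $M$ is multiplicative and at least $1$, so that
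\begin{equation}\label{eq:divides}
M(P)\leq\sup_{\TT^d}|F|\qquad\text{if $P$ divides $F\neq0$ in $\Z[t]$.}
\end{equation}
Second, Mahler's inequality states that
\begin{equation}\label{eq:mahler}
H(P)\leq2^{dj}M(P)\qquad\text{if $P$ has degree at most $j$ in each variable.}
\end{equation}

Suppose either that $R=\Z$ and $d\geq1$, or that $R=\F_p$ and $d\geq2$. Let $\cQ_\ell\subset\Z[t]$ be the set of polynomials of degree less than $\ell$ in each variable, with coefficients in $[0,50^\ell)$. For a prime element $P$ of $R[t]$, let $\nu_\ell(P)$ be the size of the image of $\cQ_\ell$ in $R[t]/(P)$. Note that prime numbers are among the prime elements of $\Z[t]$.

\begin{lemma}\label{lem:poly}
For every $C_1\geq1$ there is an $\alpha>0$ such that
$$\lim_{\ell\to\infty}\ \sum_P\frac1{\nu_\ell(P)}=0,$$
where $P$ runs over the prime elements of $R[t]$ of degree at most $\alpha\ell$, subject to $M(P)\leq C_1^\ell$ when $R=\Z$.
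\end{lemma}

\begin{proof}
Choose $\alpha\leq1/(8d)$ with $(2\alpha)^d\log_2(2C_1)\leq1/2$, and let $\ell$ be large. Let $j$ be the largest degree of $P$ in a single variable, say $t_i$. Then $j+1\leq2\alpha\ell\leq\ell/4$.

If $j\geq1$, then $P$ is determined by $(j+1)^d\leq2j(\ell/4)^{d-1}$ coefficients. On the other hand, $j\ell^{d-1}$ of the monomials allowed in $\cQ_\ell$ have degree less than $j$ in $t_i$, and these are linearly independent over $R$ modulo $P$.

Suppose that $R=\F_p$. Then $j\geq1$ and $\nu_\ell(P)\geq p^{j\ell^{d-1}}$. Since $d\geq2$, at most $p^{j\ell^{d-1}/2}$ polynomials have a given $j$. The sum is therefore at most $\sum_{j\geq1}p^{-j\ell/2}$, which tends to $0$.

Suppose that $R=\Z$. We split the sum into three parts, each tending to $0$.

(a) \emph{$H(P)\leq4^\ell$ and $j=0$.} Here $P=\pm p$ for a prime number $p$, and $\nu_\ell(P)=p^{\ell^d}$. These terms contribute at most $2\sum_pp^{-\ell}$.

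(b) \emph{$H(P)\leq4^\ell$ and $j\geq1$.} Here $\nu_\ell(P)\geq(50^\ell)^{j\ell^{d-1}}=50^{j\ell^d}$. At most $(5^\ell)^{2j\ell^{d-1}}=25^{j\ell^d}$ polynomials have a given $j$. These terms contribute at most $\sum_{j\geq1}2^{-j\ell}$.

(c) \emph{$H(P)>4^\ell$.} By \eqref{eq:mahler}, $M(P)\geq2^{-\ell/8}4^\ell>\ell^d2^\ell$. Consider the elements of $\cQ_\ell$ with coefficients in $[0,2^\ell)$. Their differences are bounded by $\ell^d2^\ell$ on $\TT^d$, so by \eqref{eq:divides} they are distinct modulo $P$. Hence $\nu_\ell(P)\geq2^{\ell^{d+1}}$. Since \eqref{eq:mahler} also gives $H(P)\leq2^{\ell/8}C_1^\ell$, the number of $P$ is at most
$$(2C_1)^{\ell(2\alpha\ell)^d}\leq2^{\ell^{d+1}/2}.$$
These terms contribute at most $2^{-\ell^{d+1}/2}$.
\end{proof}

\subsection{Zeros of large degree on a curve}
Let $0<\eta<1/2$. Consider a line bundle of degree $m$ on an integral projective curve over a finite field. Call a section \emph{$\eta$-concentrated} if it is nonzero and vanishes at a closed point of degree at least $(1-\eta)m$. This does not depend on the finite field over which the two degrees are computed.

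\begin{lemma}\label{lem:curve}
Let $\Gamma$ be a smooth connected projective curve over a finite field, $L$ an ample line bundle on $\Gamma$, and $E$ an effective divisor. For large $n$, in every coset of $H^0(\Gamma,L^{\otimes n}(-E))$ in $H^0(\Gamma,L^{\otimes n})$, the proportion of $\eta$-concentrated sections is at least $\eta/4$.
\end{lemma}

\begin{proof}
Compute degrees over $\F_q=H^0(\Gamma,\cO_\Gamma)$. Put $m=n\deg L$ and $V=H^0(\Gamma,L^{\otimes n}(-E))$. Let $\Sigma$ be the set of closed points $x$ with $(1-\eta)m\leq\deg x\leq(1-\eta/2)m$.

For large $n$, every $x\in\Sigma$ lies outside $E$, and $L^{\otimes n}(-E-x)$ has degree at least twice the genus. By Riemann--Roch, evaluation at $x$ is surjective on $V$ and has nonzero kernel. Thus exactly $|V|q^{-\deg x}\geq2$ elements of the coset vanish at $x$, and at least half of these are nonzero.

A nonzero section cannot vanish at two points of $\Sigma$, because $2(1-\eta)m>m$. So the proportion in question is at least $\frac12\sum_{x\in\Sigma}q^{-\deg x}$. The prime number theorem for $\Gamma$ says that the number of closed points of degree $j$ is asymptotic to $q^j/j$ \cite[Theorem 5.12]{Ros02}. Hence
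\[\lim_{n\to\infty}\sum_{x\in\Sigma}q^{-\deg x}=\log\frac{1-\eta/2}{1-\eta}>\frac\eta2.\qedhere\]
\end{proof}

\section{Irreducible divisors on the image}\label{sec:irr}

\subsection{Setup}
Let $\cZ_0\subset\cX$ be the closure of $f(\cY)$ with its reduced structure, and let $\cZ$ be its normalization. Then $\dim\cZ\geq2$, the map $\cZ\to\cX$ is finite, and $\cL$ is ample on $\cZ$. Let $U$ be the regular locus of $\cZ_0$. We view it as a dense open subset of $\cZ$ as well.

Let $R$ be the image of $\Z$ in $H^0(\cZ,\cO_\cZ)$, so that $R=\Z$ or $R=\F_p$. Accordingly, $H^0(\cZ,\cO_\cZ)$ is the ring of integers of a number field $K$, or is a finite field $K$. Let $S$ be its spectrum. Then $\cZ$ is flat over $S$. Its generic fiber $\cZ_K$ is geometrically integral, because $K$ is perfect and, by normality, algebraically closed in the function field of $\cZ$. Put $d=\dim\cZ_K$. We have $d\geq1$ if $R=\Z$ and $d\geq2$ if $R=\F_p$, as in Lemma \ref{lem:poly}.

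Given finitely many points of $\cX$, some positive power of $\cL$ has a section vanishing at none of them. Cutting down the dimension $d+1$ times, we find sections $s_0,\dots,s_d$ on $\cX$ with no common zero on $\cZ_K$. After replacing them by powers, we may assume that:
\begin{itemize}
\item they all lie in the same $\Lambda_a$;
\item $\cL^{\otimes a}$ embeds $\cZ$ in a projective space over $S$;
\item for every $n\geq1$, the group $\Lambda_{an}$ is spanned by products of $n$ elements of $\Lambda_a$.
\end{itemize}

The \emph{degree} of a prime divisor $D$ of $\cZ$ is the degree of $D_K$ in this embedding; it is $0$ if $D_K$ is empty. We extend it linearly to all divisors. By Corollary \ref{cor:fixed}, almost all $\sigma$ are nonzero on $\cZ$. For these, the divisor $\dv_\cZ(\sigma)$ has degree $n\Delta$, where $\Delta=\deg(\cZ_K)/a$.

\subsection{Components of small degree}

\begin{proposition}\label{prop:nosmall}
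There is a $\gamma>0$ such that, for almost all $\sigma$, every component of $\dv_\cZ(\sigma)$ has degree greater than $\gamma n$.
\end{proposition}

Choose $N\geq1$ such that the $s_i$ have no common zero on $\cZ[1/N]$, with $N=1$ if $R=\F_p$. The morphism $\cZ[1/N]\to\mathbb P^d_{R[1/N]}$ that they define is finite since $\cL$ is ample, and surjective for reasons of dimension. Let $W\subset\cZ[1/N]$ be the open set where $s_0\neq0$. The functions $t_i=s_i/s_0$ give a finite surjective morphism
$$\pi:W\longrightarrow\Spec R[1/N][t],$$
whose degree we call $\mu$.

Let $D$ be a prime divisor of $\cZ$ that meets $W$. Then $\pi(D\cap W)$ has codimension one. So the elements of $R[t]$ that vanish on $D\cap W$ are the multiples of a prime element $P_D$. At most $\mu$ divisors share the same $P_D$, since a valuation has at most $\mu$ extensions in a field extension of degree $\mu$. Moreover,
\begin{equation}\label{eq:degree}
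\deg P_D\leq[K:\Frac R]\,\deg D.
\end{equation}
Indeed, $P_D$ is a prime number up to sign if $D_K$ is empty, and otherwise \eqref{eq:degree} follows from the projection formula for $\cZ_K\to\mathbb P^d_{\Frac R}$.

\begin{lemma}\label{lem:height}
Suppose that $R=\Z$. There is a constant $C_2\geq1$ such that, if some $\sigma\in\Omega_n$ is nonzero on $\cZ$ and vanishes on a prime divisor $D$ meeting $W$, then $M(P_D)\leq C_2^n$.
\end{lemma}

\begin{proof}
For $u\in\Lambda_a$, the function $u/s_0$ on $W$ is integral over $\Z[1/N][t]$. As $\Lambda_a$ is finitely generated, there is a power $N_1$ of $N$ such that all the $N_1u/s_0$ are integral over $\Z[t]$. By our choice of $a$, the function
$$g=N_1^n\sigma^a/s_0^n$$
is then integral over $\Z[t]$ too. Its norm $F$ down to $\Q(t)$ is thus a nonzero element of $\Z[t]$. By Cayley--Hamilton, $F$ is a multiple of $g$ in $\cO(W)$. So $F$ vanishes on $D\cap W$, that is, $P_D$ divides $F$.

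On the compact set $\pi^{-1}(\TT^d)\subset W(\C)$, the pointwise norm of $s_0$ is at least some $\beta>0$. Hence $|g|\leq(N_1A^a/\beta)^n$ there. For $z$ in a dense Zariski open subset of $\C^d$, the value $F(z)$ is the product of the values of $g$ at the $\mu$ points above $z$. Such $z$ are dense in $\TT^d$, so $|F|\leq(N_1A^a/\beta)^{\mu n}$ on $\TT^d$. Now apply \eqref{eq:divides}.
\end{proof}

\begin{lemma}\label{lem:perturb}
There is a $c>0$ such that, for large $n$ and $\ell=\lfloor cn\rfloor$, every prime divisor $D$ meeting $W$ satisfies
$$\Pr(\sigma_{|D}=0)\leq2/\nu_\ell(P_D).$$
\end{lemma}

\begin{proof}
For $Q\in\cQ_\ell$, homogenize $Q$ to degree $d\ell$ and substitute $s_0,\dots,s_d$. This gives a section $\widetilde Q\in\Lambda_{ad\ell}$ with
$$\|\widetilde Q\|\leq\ell^d\,50^\ell\max_i\|s_i\|^{d\ell}\leq C_3^\ell$$
for a constant $C_3>1$. Choose $c>0$ with $adc\leq1/4$ and $c\log C_3\leq\delta/2$, and put $n'=n-ad\ell\geq3n/4$.

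Take $n$ so large that $\cL^{\otimes n'}$ is globally generated and Lemma \ref{lem:small} applies to $\Lambda_{n'}$. Then, whatever $D$ is, some $\tau\in\Lambda_{n'}$ of norm at most $e^{-3\delta n/2}$ is nonzero on $D$. The sections $\tau\widetilde Q\in\Lambda_n$ have norm at most $e^{-\delta n}$. On $W$ they equal $\tau s_0^{d\ell}Q(t)$, so they have $\nu_\ell(P_D)$ distinct restrictions to $D$. Apply Proposition \ref{prop:coset} to the subgroup of sections vanishing on $D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nosmall}]
Only finitely many prime divisors miss $W$. Their images in $\cX$ have positive dimension, so by Corollary \ref{cor:fixed} almost all $\sigma$ vanish on none of them.

Let $\alpha$ be given by Lemma \ref{lem:poly}, with $C_1=C_2^{2/c}$ if $R=\Z$ and $C_1=1$ otherwise. Put $\gamma=\alpha c/(2[K:\Frac R])$, and let $n$ be large, so that $\ell\geq cn/2$. Suppose that $D$ is a component of $\dv_\cZ(\sigma)$ that meets $W$ and has degree at most $\gamma n$. By \eqref{eq:degree} and Lemma \ref{lem:height}, $P_D$ occurs in the sum of Lemma \ref{lem:poly}. By Lemma \ref{lem:perturb}, the probability that such a $D$ exists is at most $2\mu\sum_P1/\nu_\ell(P)$, which tends to $0$.
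\end{proof}

\subsection{A component of large degree}

\begin{proposition}\label{prop:large}
Let $0<\eta<1/2$. For almost all $\sigma$, some component of $\dv_\cZ(\sigma)$ has degree at least $(1-\eta)n\Delta$.
\end{proposition}

Let $v$ be a closed point of $S$ whose geometric fiber $\cZ_{\bar v}$ is integral. Let $\Pi$ be a linear subspace of codimension $d-1$ in the ambient projective space over $\overline{\kappa(v)}$, such that $C=\cZ_{\bar v}\cap\Pi$ is an integral curve. The reduced image $\Gamma$ of $C$ in $\cZ$ is an integral projective curve over the finite field $\kappa(v)$. We call $\Gamma$ a \emph{test curve} if it meets $U$.

Every nonempty open subset of $U$ meets a test curve. Indeed, it meets a geometrically integral closed fiber, since $\cZ_K$ is geometrically integral \cite[9.7.7]{EGA}. Within that fiber, a general $\Pi$ cuts out an integral curve meeting the open set, by Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou83}. (If $d=1$, the curve is the fiber itself.) As $\dim\cZ\geq2$, it follows that there are infinitely many test curves.

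\begin{lemma}\label{lem:bezout}
If the restriction of $\sigma\in\Lambda_n$ to a test curve $\Gamma$ is $\eta$-concentrated, then some component of $\dv_\cZ(\sigma)$ has degree at least $(1-\eta)n\Delta$.
\end{lemma}

\begin{proof}
By flatness, $C$ has the same degree as $\cZ_K$, so $\cL^{\otimes n}$ has degree $n\Delta$ on $C$. The curve $\Gamma_{\bar v}$ is the reduced union of the Galois conjugates of $C$, say $k$ in number. Thus $\sigma$ vanishes at a closed point $x\in\Gamma$ of degree at least $(1-\eta)kn\Delta$ over $\kappa(v)$. Each conjugate of $C$ contains the same number of geometric points above $x$. Hence $C$ contains at least $(1-\eta)n\Delta$ of them.

Let $D$ be a component of $\dv_\cZ(\sigma)$ through $x$. It dominates $S$, for otherwise it would be the irreducible fiber $\cZ_v$, and $\sigma$ would vanish on $\Gamma$. So $D$ is flat over $S$, and $D_{\bar v}$ has pure dimension $d-1$ and degree $\deg D$. The set $D_{\bar v}\cap\Pi$ consists of zeros of $\sigma$ on $C$, so it is finite. By B\'ezout's theorem it has at most $\deg D$ points. Since it contains all points of $C$ above $x$, the lemma follows.
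\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Fix distinct test curves $\Gamma_1,\dots,\Gamma_J$ with normalizations $\widetilde\Gamma_i$, and consider the finite morphism $\psi:\coprod_i\widetilde\Gamma_i\to\cX$. Because the $\Gamma_i$ meet $U$, it is a closed immersion over the complement of finitely many closed points. So the cokernel of $\cO_\cX\to\psi_*\cO$ has finite support. The annihilator of this cokernel cuts out an effective divisor $E_i$ on each $\widetilde\Gamma_i$, and $\psi_*\cO(-\sum E_i)$ lies in the image $\mathcal A$ of $\cO_\cX$.

For large $n$, the map $\Lambda_n\to H^0(\cX,\mathcal A\otimes\cL^{\otimes n})$ is onto by Serre vanishing. Therefore the image $I$ of $\Lambda_n$ in $\prod_iH^0(\widetilde\Gamma_i,\cL^{\otimes n})$ is a union of cosets of
$$\prod_iH^0(\widetilde\Gamma_i,\cL^{\otimes n}(-E_i)).$$
Each of these is a product of $J$ cosets to which Lemma \ref{lem:curve} applies. So the proportion of elements of $I$ with no $\eta$-concentrated coordinate is at most $(1-\eta/4)^J$.

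Normalization preserves the degree of $\cL$ and all but finitely many residue fields. For large $n$, a section that is $\eta$-concentrated on $\widetilde\Gamma_i$ is thus $\eta$-concentrated on $\Gamma_i$. The group $I$ is killed by the product of the characteristics of the $\Gamma_i$, which does not depend on $n$. By Corollary \ref{cor:modN} and Lemma \ref{lem:bezout}, the conclusion of the proposition fails with probability at most $2(1-\eta/4)^J$ for large $n$. Since $J$ is arbitrary, this probability tends to $0$.
\end{proof}

\subsection{Conclusion}

\begin{proposition}\label{prop:prime}
For almost all $\sigma$, the divisor $\dv_\cZ(\sigma)$ is irreducible.
\end{proposition}

\begin{proof}
Take $\gamma$ from Proposition \ref{prop:nosmall}, and choose $0<\eta<1/2$ with $\eta\Delta\leq\gamma$. For almost all $\sigma$, Proposition \ref{prop:large} gives $\dv_\cZ(\sigma)=D+D'$, with $D$ prime and $D'$ effective of degree at most $\gamma n$. Proposition \ref{prop:nosmall} then forces $D'=0$.
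\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to pass from $\cZ$ to $\cY$. We begin with finite \'etale covers.

\begin{lemma}\label{lem:cover}
Let $V\subset U$ be a dense open subset, and let $V'\to V$ be a connected finite \'etale cover. For almost all $\sigma$, the zero scheme of $\sigma$ on $V'$ is integral.
\end{lemma}

\begin{proof}
Write $D$ and $D'$ for the zero schemes of $\sigma$ on $V$ and $V'$. Since $V$ is regular, Proposition \ref{prop:prime} shows that for almost all $\sigma$ the scheme $D$ is integral or empty. Then $D'$ is reduced. To show that $D'$ is nonempty and irreducible, we may replace $V'$ by a Galois closure, with group $G$.

Fix a conjugacy class of $G$, and let $\Sigma$ be the set of closed points of $V$ having it as Frobenius class. Write $q_x=|\kappa(x)|$. Chebotarev's theorem for integral schemes of finite type over $\Z$ holds in every characteristic; see \cite[Theorem 7]{Ser65} or \cite[Appendix B]{Pin97}. It says that $\Sigma$ has Dirichlet density equal to the proportion of $G$ lying in the class. In particular, $\sum_{x\in\Sigma}q_x^{-s}\to\infty$ as $s$ decreases to $\dim V$, and so $\sum_{x\in\Sigma}q_x^{-1}=\infty$.

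Say that $\sigma$ has a \emph{simple zero} at $x$ if its local equation in $\cO_{V,x}$ lies in $\mathfrak m_x\setminus\mathfrak m_x^2$. This holds for a proportion $q_x^{-1}(1-q_x^{-\dim V})\geq1/(2q_x)$ of the classes modulo $\mathfrak m_x^2$. For a finite subset $\Sigma'\subset\Sigma$, apply Corollary \ref{cor:modN} to the restriction to $T=\coprod_{x\in\Sigma'}\Spec\cO_{V,x}/\mathfrak m_x^2$. For large $n$, the probability that $\sigma$ has no simple zero in $\Sigma'$ is at most
$$2\prod_{x\in\Sigma'}\Big(1-\frac1{2q_x}\Big),$$
which can be made arbitrarily small. Hence almost all $\sigma$ have a simple zero in every Frobenius class.

For such $\sigma$, the scheme $D$ is nonempty, hence integral, and $G$ permutes the components of $D'$ transitively. Let $D'_0$ be one of them and $G_0$ its stabilizer. Given a simple zero $x$, choose $x'\in D'_0$ above it. Then $D'$ is regular at $x'$, so $D'_0$ is the only component through $x'$. The Frobenius element at $x'$ fixes $x'$, and therefore lies in $G_0$. Thus $G_0$ meets every conjugacy class. A finite group is not the union of the conjugates of a proper subgroup, so $G_0=G$ and $D'$ is irreducible.
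\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K'$ be the algebraic closure of the function field $\kappa(\cZ_0)$ in $\kappa(\cY)$. Since $\cY\to\cZ_0$ is generically smooth, $K'$ is a finite separable extension of $\kappa(\cZ_0)$. So there are dense open subsets $\cY'\subset\cY$ and $V\subset U$ such that $f_{|\cY'}$ factors as
$$\cY'\xrightarrow{\ h\ }V'\longrightarrow V,$$
where $h$ is smooth and $V'$ is a connected finite \'etale cover of $V$ with function field $K'$. The generic fiber of $h$ is geometrically irreducible, because $K'$ is algebraically closed in $\kappa(\cY)$. After shrinking $V$ and taking preimages, we may assume that all fibers of $h$ are nonempty and irreducible \cite[9.7.7]{EGA}.

By Lemma \ref{lem:cover}, for almost all $\sigma$ the zero scheme $D'$ of $\sigma$ on $V'$ is integral. The zero scheme on $\cY'$ is $h^{-1}(D')$. It is reduced, being smooth over $D'$. It is irreducible, because $h^{-1}(D')\to D'$ is open and surjective with irreducible fibers. Its image in $\cX$ has dimension $\dim\cZ_0-1\geq1$. Thus exactly one component of $\dv(f^*\sigma)$ meets $\cY'$, and that component is horizontal and has multiplicity one.

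Any other component has codimension one in $\cY$, so it is one of the finitely many irreducible components of $\cY\setminus\cY'$. If it is horizontal, the closure of its image has positive dimension. By Corollary \ref{cor:fixed}, almost all $\sigma$ vanish identically on none of these finitely many closures. This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:charles}.
\end{proof}

\begin{thebibliography}{Wan22}

\bibitem[BK20]{BK20}
L.~Bary-Soroker and G.~Kozma.
Irreducible polynomials of bounded height.
\emph{Duke Math. J.}, 169(4):579--598, 2020.

\bibitem[BG06]{BG06}
E.~Bombieri and W.~Gubler.
\emph{Heights in Diophantine geometry}.
Cambridge University Press, 2006.

\bibitem[Cha21]{Cha21}
F.~Charles.
Arithmetic ampleness and an arithmetic Bertini theorem.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 54(6), 2021.
Our references and comparisons are to the version of March 2017, arXiv:1703.02481.

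\bibitem[CP16]{CP16}
F.~Charles and B.~Poonen.
Bertini irreducibility theorems over finite fields.
\emph{J. Amer. Math. Soc.}, 29(1):81--94, 2016.
Corrected version of May 2017, arXiv:1311.4960.

\bibitem[EGA]{EGA}
A.~Grothendieck.
\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie.
\emph{Publ. Math. IH\'ES}, 28, 1966.

\bibitem[Jou83]{Jou83}
J.-P.~Jouanolou.
\emph{Th\'eor\`emes de Bertini et applications}.
Progress in Mathematics 42, Birkh\"auser, 1983.

\bibitem[Kon99]{Kon99}
S.~V.~Konyagin.
On the number of irreducible polynomials with $0,1$ coefficients.
\emph{Acta Arith.}, 88(4):333--350, 1999.

\bibitem[Pin97]{Pin97}
R.~Pink.
The Mumford--Tate conjecture for Drinfeld-modules.
\emph{Publ. Res. Inst. Math. Sci.}, 33(3):393--425, 1997.

\bibitem[Poo04]{Poo04}
B.~Poonen.
Bertini theorems over finite fields.
\emph{Ann. of Math. (2)}, 160(3):1099--1127, 2004.

\bibitem[Ros02]{Ros02}
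M.~Rosen.
\emph{Number theory in function fields}.
Graduate Texts in Mathematics 210, Springer, 2002.

\bibitem[Ser65]{Ser65}
J.-P.~Serre.
Zeta and $L$ functions.
In \emph{Arithmetical Algebraic Geometry (Purdue, 1963)}, pages 82--92. Harper \& Row, 1965.

\bibitem[Wan22]{Wan22}
X.~Wang.
On the Bertini regularity theorem for arithmetic varieties.
\emph{J. \'Ec. polytech. Math.}, 9:601--670, 2022.

\bibitem[Wil22]{Wil22}
R.~Wilms.
On the irreducibility and distribution of arithmetic divisors.
arXiv:2211.03766, 2022.

\end{thebibliography}

\end{document}
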